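\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathsf{E}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}

\title{Constant-quality cut sparsifiers with $2^{2^{k^\delta}}$ vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
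Let $\delta\in(0,1)$ and let $G$ be an undirected graph with arbitrary edge capacities and a set $T$ of $k\geq3$ terminals. We show that $G$ can be contracted to a graph $H$ with at most $2^{2k^22^{k^\delta}}$ vertices whose terminal minimum cuts satisfy
$$\forall\ S\subseteq T,\qquad \cut_G(S)\leq\cut_H(S)\leq\frac{200}{\delta}\,\cut_G(S).$$
The best previous bound for any constant quality was the one for exact sparsifiers, namely $2^{2^{k-O(\log k)}}$, and exact contractions are known to need $2^{2^{\Omega(k)}}$ vertices. The main ingredient is a random map on the Boolean functions in $L_1$ which fixes $k$ given functions, has expected stretch $O(\log k/\log s)$, and sends every point to a function of only $s$ of them. It is built from exponential clocks and analyzed through a martingale transform. We also show that quality $1+\e$ can be achieved with $2^{4k2^{(1-\e/33)k}}$ vertices.
\end{abstract}

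\maketitle

\section{Introduction}

\subsection{Vertex sparsification}
A \emph{network} is a finite undirected graph $G=(V,E)$ with capacities $c:E\to(0,\infty)$ and a set $T\subseteq V$ of $k$ \emph{terminals}. For $A\subseteq V$, let $c(\partial A)$ be the total capacity of the edges with exactly one endpoint in $A$. The terminal cut function of $G$ is
\begin{equation}
\forall\ S\subseteq T,\qquad \cut_G(S)\eqdef\min\big\{c(\partial A):\ A\subseteq V,\ A\cap T=S\big\}.
\end{equation}
A network $H$ with the same terminals is a \emph{cut sparsifier of quality} $q\in[1,\infty)$ for $G$ if
\begin{equation}\label{eq:quality}
\forall\ S\subseteq T,\qquad \cut_G(S)\leq\cut_H(S)\leq q\,\cut_G(S).
\end{equation}
We call $H$ a \emph{contraction} of $G$ if, for some partition $\PP$ of $V$ that separates the terminals, $H$ arises by merging each class of $\PP$ into one vertex and adding up the capacities of parallel edges. As is customary, the classes need not be connected. We then write $H=G/\PP$ and note that
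\begin{equation}\label{eq:contraction}
\cut_{G/\PP}(S)=\min\big\{c(\partial A):\ A\mbox{ is a union of classes of }\PP,\ A\cap T=S\big\}.
\end{equation}
In particular, a contraction always satisfies the first inequality in \eqref{eq:quality}.

Hagerup, Katajainen, Nishimura and Ragde \cite{HKNR98} proved that every network has a contraction of quality $1$ with at most $2^{2^k}$ vertices: one chooses a minimum cut for each $S$ and merges the vertices that none of these cuts separates. Khan and Raghavendra \cite{KR14} sharpened the bound to $2^{2^{k-\Theta(\log k)}}$. In the other direction, exact sparsifiers may need $2^{\Omega(k)}$ vertices \cite{KR13,KR14}, and Karpov, Pilipczuk and Zych-Pawlewicz \cite{KPZ19} showed that exact contractions may need $2^{2^{\Omega(k)}}$ vertices.

Approximate sparsifiers were introduced by Moitra \cite{Moi09}, who obtained quality $O(\log k/\log\log k)$ using no vertices other than the terminals. Naor \cite{Nao26} recently improved this to $O(\sqrt{\log k})$, while Makarychev and Makarychev \cite{MM16} proved a lower bound of order $\sqrt{\log k}/\log\log k$ in the same setting. Constant quality therefore requires additional vertices, and determining how many is a central problem of the area (see the discussions in \cite{CT25,ESW26}). It is not settled by any of these works whether polynomially many suffice. In fact, to the best of our knowledge, no constant quality was known to allow a better bound than quality $1$ does. This leaves the following basic form of the problem.

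\begin{question}\label{q:main}
Is there a constant $q$ such that every network with $k$ terminals has a cut sparsifier of quality $q$ with $2^{2^{o(k)}}$ vertices?
\end{question}

\subsection{Size and quality}
Much smaller sparsifiers are available under additional hypotheses. Suppose that the capacities are integers and that the edges meeting $T$ have total capacity $C$. Then Chuzhoy \cite{Chu12} achieved quality $3$ with $O(C^3)$ vertices, and Kratsch and Wahlstr\"om \cite{KW20} achieved quality $1$ with the same bound. However, $C$ is not bounded in terms of $k$. For arbitrary capacities, sparsifiers of quality $1+\e$ and polynomial size exist for quasi-bipartite networks \cite{AGK14,JLLS23} and for planar networks \cite{CT25}.

Our main result answers Question \ref{q:main} affirmatively, with no assumption on the graph or on its capacities. Throughout, $\log$ is the natural logarithm.

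\begin{theorem}[Size--quality trade-off for cut sparsifiers]\label{thm:main}
Let $k\geq3$ and $s\in\{2,\ldots,k\}$. Every network $G$ with $k$ terminals has a contraction $H$ with at most $2^{k^22^s}$ vertices such that
\begin{equation}\label{eq:main}
\forall\ S\subseteq T,\qquad \cut_G(S)\leq\cut_H(S)\leq\frac{200\log k}{\log s}\,\cut_G(S).
\end{equation}
In particular, for every $\delta\in(0,1)$, the choice $s=\lceil k^\delta\rceil$ gives quality $200/\delta$ with at most $2^{2k^22^{k^\delta}}$ vertices.
\end{theorem}

Thus the top exponent $k$ of the classical bound can be replaced by an arbitrarily small power of $k$ at constant quality, and by $k^{o(1)}$ at any quality that tends to infinity. Since $H$ is a contraction, Theorem \ref{thm:main} also shows that the lower bound of \cite{KPZ19} does not extend to sufficiently large constant quality. We do not claim that the trade-off is optimal. The bound is still doubly exponential in $k^\delta$, and it does not decide whether sparsifiers of constant quality and polynomial size exist.

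\subsection{Method of proof}
Once a minimum cut has been chosen for each $S\subseteq T$, every vertex becomes a Boolean function of $S$. A weighting of the sets $S$ then turns the vertices into points of an $L_1$ space. This passage from sparsification to a rounding problem in $L_1$ goes back to \cite{Moi09,CLLM10,MM16}. We need to round all Boolean functions to a small set, without moving the terminals and without stretching distances much on average.

We round $f$ to a function of $s$ terminals that depend on $f$ (Proposition \ref{prop:junta}). Some such dependence is natural, since a linear operator of bounded norm on $L_1$ that fixes $k$ given functions may need rank exponential in $k$ \cite{FJS88}. Small sets of terminals that vary with the vertex were used for quasi-bipartite networks in \cite{CT25}. There the non-terminal vertices are pairwise non-adjacent, so the choices made at different vertices need not be compatible. In general they must be, and this is the main difficulty.

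To select the terminals we let them race with exponential clocks, those near $f$ being the fastest. This device is borrowed from the theory of random partitions \cite{CKR05,LN05,MN07,BNS13,MPX13}, and the resulting sets resemble the bunches of Thorup and Zwick \cite{TZ05}. Instead of rounding $f$ to the winner, we consider the martingale obtained by conditioning $f$ on the terminals in their order of arrival, and we average it over logarithmic time until $s+1$ terminals have arrived. This time window has length of order $\log s$. When $f$ moves, the arrival times move as well, and the resulting change in the average is a \emph{martingale transform}. By orthogonality, its size is governed by the largest speed of an arrival time, however many arrivals there are. Dividing by the length of the window gives the factor $\log k/\log s$.

Martingale transforms are unbounded on $L_1$, so we compose with the cubic $3z^2-2z^3$, which is flat at $0$ and $1$ and converts our $L_2$ estimate into an $L_1$ estimate. Nonlinear smoothing of cuts of this kind appears in the recent works \cite{CWX26,OAI26} on the metric cotype and metric Markov cotype of $L_1$. Finally, one rounding handles half of any given family of terminal cuts, so a greedy procedure handles all of them in $k$ rounds (Proposition \ref{prop:reduction}). The argument is self-contained and algorithmic (Corollary \ref{cor:alg}).

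\subsection{Almost exact sparsification}
The quality in \eqref{eq:main} is never close to $1$. A simpler rounding, which forgets a random group of terminals, shows that an arbitrarily small fixed error already lowers the top exponent of \cite{HKNR98,KR14} by a constant factor.

\begin{theorem}[Sparsifiers of quality $1+\e$]\label{thm:eps}
Let $k\geq3$ and $\e\in(0,1)$. Every network with $k$ terminals has a contraction of quality $1+\e$ with at most $2^{4k2^{(1-\e/33)k}}$ vertices.
\end{theorem}

This statement is specific to cuts. For multicommodity flows, Chen and Tan \cite{CT24} showed that contractions of quality $1+10^{-18}$ can require arbitrarily many vertices already when $k=6$.

\section{Proof of Theorem \ref{thm:main}}

Let $\Omega$ be a finite set and let $\mu$ be a measure on $\Omega$ that gives positive mass to every point. We write $\|\cdot\|_p$ for the norm of $L_p(\mu)$. For $\RR\subseteq\{0,1\}^\Omega$, let $\cE_\RR$ be the conditional expectation with respect to the algebra of sets generated by $\RR$. This operator is an orthogonal projection on $L_2(\mu)$ and a contraction on $L_1(\mu)$. It fixes each element of $\RR$ and preserves the set of $[0,1]$-valued functions. At most $2^{2^{|\RR|}}$ Boolean functions are measurable with respect to this algebra.

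The symbol $\E$ is reserved for expectation over auxiliary randomness. If $\theta$ is uniform on $(0,1)$, then
\begin{equation}\label{eq:threshold}
\forall\ F,F':\Omega\to[0,1],\qquad \E\big\|\one_{\{F>\theta\}}-\one_{\{F'>\theta\}}\big\|_1=\|F-F'\|_1.
\end{equation}

\begin{definition}
Let $\TT\subseteq\{0,1\}^\Omega$ and $\beta,N\geq1$. A random map $\Psi:\{0,1\}^\Omega\to\{0,1\}^\Omega$ is a $(\beta,N)$-rounding for $\TT$ if, almost surely, it fixes every element of $\TT$ and takes at most $N$ values, and if
\begin{equation}\label{eq:stretch}
\forall\ f,g\in\{0,1\}^\Omega,\qquad \E\|\Psi(f)-\Psi(g)\|_1\leq\beta\|f-g\|_1.
\end{equation}
\end{definition}

\subsection{Exponential clocks}
We first record what we need about the race: the winner is not much farther away than the nearest competitor, and the $(s+1)$-th arrival comes much later than the first.

\begin{lemma}\label{lem:race}
Let $s\geq2$, let $\TT$ be a set with $s+1\leq|\TT|\leq k$, and put $\lambda=\log k$. Let $(d_t)_{t\in\TT}$ be positive numbers and let $(\xi_t)_{t\in\TT}$ be independent standard exponential random variables. Enumerate $\TT$ as $t_1,t_2,\ldots$ in increasing order of the scores $\sigma_t=\log\xi_t+\lambda\log d_t$. Then
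\begin{equation}\label{eq:race}
\E\bigg[\frac{d_{t_1}}{\sigma_{t_{s+1}}-\sigma_{t_1}}\bigg]\leq\frac{3e}{\log s}\,\min_{t\in\TT}d_t.
\end{equation}
\end{lemma}

\begin{proof}
The variables $Z_t=e^{\sigma_t}$ are independent and exponential with rates $w_t=d_t^{-\lambda}$, so $\mathbb{P}\{t_1=t\}=w_t/\sum_{t'}w_{t'}$. Since $k\geq3$ we have $\lambda>1$, and Jensen's inequality gives
\begin{equation}\label{eq:winner}
\E[d_{t_1}]\leq\big(\E[d_{t_1}^\lambda]\big)^{1/\lambda}=\bigg(\frac{|\TT|}{\sum_tw_t}\bigg)^{1/\lambda}\leq k^{1/\lambda}\min_{t\in\TT}d_t=e\min_{t\in\TT}d_t.
\end{equation}

Put $R_j=\sum_{i\geq j}w_{t_i}$ and $\eta_j=R_j(Z_{t_j}-Z_{t_{j-1}})$, where $Z_{t_0}=0$. On the event that the enumeration equals a given one, the map $Z\mapsto\eta$ is a linear bijection onto the positive orthant, and $\sum_tw_tZ_t=\sum_j\eta_j$. Changing variables in the joint density shows that the $\eta_j$ are independent standard exponentials and that they are independent of the enumeration. As $R_j\leq R_1$, we have
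\begin{equation}
\frac{Z_{t_{s+1}}}{Z_{t_1}}=\frac{R_1}{\eta_1}\sum_{j=1}^{s+1}\frac{\eta_j}{R_j}\geq\frac1B,\qquad\mbox{where}\qquad B\eqdef\frac{\eta_1}{\eta_1+\cdots+\eta_{s+1}}.
\end{equation}
The variable $B$ is independent of $t_1$ and has density $s(1-b)^{s-1}$ on $(0,1)$. Hence the left side of \eqref{eq:race} is at most $\E[d_{t_1}]\cdot\E[1/\log(1/B)]$. We use $\log(1/b)\geq\frac12\log s$ when $b\leq s^{-1/2}$ and $\log(1/b)\geq1-b$ otherwise, to get
\begin{equation}\label{eq:window}
\E\bigg[\frac1{\log(1/B)}\bigg]\leq\frac2{\log s}+\int_{s^{-1/2}}^1s(1-b)^{s-2}\diff b=\frac2{\log s}+\frac s{s-1}\Big(1-\frac1{\sqrt s}\Big)^{s-1}.
\end{equation}
The elementary inequality $\log s\leq(s-1)/\sqrt s$ yields $(1-s^{-1/2})^{s-1}\leq1/s$. The last term of \eqref{eq:window} is therefore at most $1/(s-1)\leq1/\log s$. Together with \eqref{eq:winner}, this proves \eqref{eq:race}.
\end{proof}

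\subsection{Rounding to functions of few terminals}
The next proposition is the geometric core of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:junta}
Let $k\geq3$ and $s\in\{2,\ldots,k\}$. Every $\TT\subseteq\{0,1\}^\Omega$ with $|\TT|\leq k$ admits a $(\beta,N)$-rounding with
\begin{equation}\label{eq:parameters}
\beta=\frac{100\log k}{\log s}\qquad\mbox{and}\qquad N=k^s2^{2^s}.
\end{equation}
Moreover, each value of this rounding is a Boolean function of at most $s$ elements of $\TT$.
\end{proposition}

\begin{proof}
Let $\theta$ be uniform on $(0,1)$. If $|\TT|\leq s$, then by \eqref{eq:threshold} we can take $\Psi(f)=\one_{\{\cE_\TT f>\theta\}}$. We thus assume that $|\TT|\geq s+1$. Put $\lambda=\log k$ and let $(\xi_t)_{t\in\TT}$ be independent standard exponentials, independent of $\theta$.

For $f:\Omega\to[0,1]$ with $f\notin\TT$, define
\begin{equation}
\forall\ t\in\TT,\qquad d_t(f)\eqdef\|f-t\|_1\qquad\mbox{and}\qquad\sigma_t(f)\eqdef\log\xi_t+\lambda\log d_t(f).
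\end{equation}
Enumerate $\TT$ as $t_1,t_2,\ldots$ in nondecreasing order of these scores. We abbreviate
\[
\sigma_j=\sigma_{t_j}(f),\qquad W=\sigma_{s+1}-\sigma_1,\qquad \cE_j=\cE_{\{t_1,\ldots,t_j\}},
\]
keeping in mind that all of these depend on $f$. Whenever $W>0$, set
\begin{equation}\label{eq:M}
M(f)\eqdef\frac1W\int_{\sigma_1}^{\sigma_{s+1}}\cE_{\{t\in\TT:\ \sigma_t(f)\leq u\}}f\diff u=\sum_{j=1}^sp_j\,\cE_jf,\qquad\mbox{where}\quad p_j=\frac{\sigma_{j+1}-\sigma_j}W.
\end{equation}
For $f\in\TT$, set $M(f)=f$. The $p_j$ are nonnegative and sum to $1$, so $M(f)$ takes values in $[0,1]$. Since each $\cE_j$ fixes $t_1$, we also have
\begin{equation}\label{eq:near}
\forall\ p\in\{1,2\},\qquad\|M(f)-t_1\|_p\leq\|f-t_1\|_p.
\end{equation}

Almost surely, $M(f)$ is defined at all of the finitely many Boolean functions $f$. Consider the cubic $\psi(z)=3z^2-2z^3$, which maps $[0,1]$ onto itself and fixes both endpoints, and let
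\begin{equation}
\forall\ f\in\{0,1\}^\Omega,\qquad\Psi(f)\eqdef\one_{\{\psi(M(f))>\theta\}}.
\end{equation}
Then $\Psi$ fixes $\TT$. For $f\notin\TT$, the value $\Psi(f)$ is a function of $t_1,\ldots,t_s$. Thus every value of $\Psi$ is a function of some $s$ elements of $\TT$, and there are at most $k^s2^{2^s}$ values.

It remains to verify \eqref{eq:stretch}. Fix distinct $f,g\in\{0,1\}^\Omega$, and write $D=\|f-g\|_1$ and $f_\tau=(1-\tau)f+\tau g$ for $\tau\in[0,1]$. For $\tau\in(0,1)$ the function $f_\tau$ is not Boolean, so it does not belong to $\TT$. Because each $t\in\TT$ is Boolean,
\begin{equation}\label{eq:affine}
d_t(f_\tau)=(1-\tau)\|f-t\|_1+\tau\|g-t\|_1.
\end{equation}
This is an affine function of $\tau$ whose slope is at most $D$ in absolute value.

\smallskip
\noindent{\it Claim.} Almost surely, the curve $\tau\mapsto M(f_\tau)$ is well defined and continuous on $[0,1]$, and outside a finite subset of $(0,1)$ the scores of $f_\tau$ are pairwise distinct.

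\begin{proof}[Proof of the Claim]
For $t\neq t'$, the equality $\sigma_t(f_\tau)=\sigma_{t'}(f_\tau)$ reads $\xi_t^{1/\lambda}d_t(f_\tau)=\xi_{t'}^{1/\lambda}d_{t'}(f_\tau)$. By \eqref{eq:affine} this equation is affine in $\tau$. Almost surely it fails at $\tau=\frac12$, and then it has at most one solution in $(0,1)$. This solution is determined by $\xi_t$ and $\xi_{t'}$, so almost surely no third score takes the same value there. The equality $W=0$ would require $s+1\geq3$ equal scores, and hence $W>0$ throughout $(0,1)$.

The scores and their order statistics are continuous in $\tau$, so the integral in \eqref{eq:M} is continuous on $(0,1)$ by dominated convergence. The same reasoning applies at $\tau=0$ if $f\notin\TT$. If $f\in\TT$, then as $\tau\to0$ the score of $f$ tends to $-\infty$ while the other scores stay bounded. Thus $t_1=f$ for small $\tau$, and \eqref{eq:near} shows that $M(f_\tau)\to f=M(f)$. The endpoint $\tau=1$ is symmetric.
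\end{proof}

Consider $\tau\in(0,1)$ at which the scores are pairwise distinct. Near $\tau$ the enumeration and the operators $\cE_j$ are constant, so the curve is smooth there. We denote differentiation in $\tau$ by a dot, write $M=M(f_\tau)$, and put $r=\min_{t\in\TT}d_t(f_\tau)$. Summation by parts in \eqref{eq:M} gives
\begin{equation}
M=\cE_1f_\tau+\sum_{j=2}^sa_j(\cE_j-\cE_{j-1})f_\tau,\qquad\mbox{where}\quad a_j=\frac{\sigma_{s+1}-\sigma_j}W\in[0,1].
\end{equation}
For $j\geq2$ the operator $\cE_j-\cE_{j-1}$ annihilates $t_1$. Therefore $\dot M=X+Y$, where
\begin{equation}\label{eq:XY}
X\eqdef\sum_{j=1}^sp_j\,\cE_j(g-f)\qquad\mbox{and}\qquad Y\eqdef\sum_{j=2}^s\dot a_j(\cE_j-\cE_{j-1})(f_\tau-t_1).
\end{equation}
The first term is an average of contractions applied to $g-f$, so $\|X\|_1\leq D$. For the second, \eqref{eq:affine} gives $|\dot\sigma_j|\leq\lambda D/r$ for every $j$, whence
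\begin{equation}
|\dot a_j|=\frac{\big|(1-a_j)\dot\sigma_{s+1}+a_j\dot\sigma_1-\dot\sigma_j\big|}W\leq\frac{2\lambda D}{rW}.
\end{equation}
The operators $\cE_j-\cE_{j-1}$ are projections onto mutually orthogonal subspaces of $L_2(\mu)$. Consequently,
\begin{equation}\label{eq:transform}
\|Y\|_2\leq\frac{2\lambda D}{rW}\,\|f_\tau-t_1\|_2.
\end{equation}

For $z\in[0,1]$ and $b\in\{0,1\}$, the derivative $\psi'(z)=6z(1-z)$ satisfies $0\leq\psi'(z)\leq\min\{\frac32,6|z-b|\}$. We apply this pointwise on $\Omega$ with $z=M$ and $b=t_1$. By the Cauchy--Schwarz inequality, \eqref{eq:near} and \eqref{eq:transform},
\begin{equation}\label{eq:derivative}
\begin{split}
\|\psi'(M)\dot M\|_1&\leq\frac32\|X\|_1+6\|M-t_1\|_2\|Y\|_2\\
&\leq\frac{3D}2+\frac{12\lambda D}{rW}\|f_\tau-t_1\|_2^2\leq\frac{3D}2+\frac{12\lambda D}r\cdot\frac{d_{t_1}(f_\tau)}W,
\end{split}
\end{equation}
where the last step holds because $|f_\tau-t_1|\leq1$.

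For each fixed $\tau\in(0,1)$ the scores are almost surely distinct, and $r$ is deterministic. Taking expectations in \eqref{eq:derivative} and applying Lemma \ref{lem:race} with $d_t=d_t(f_\tau)$, we obtain
\begin{equation}\label{eq:expected}
\E\Big\|\frac{\diff}{\diff\tau}\psi\big(M(f_\tau)\big)\Big\|_1\leq\Big(\frac32+\frac{36e\log k}{\log s}\Big)D\leq\frac{100\log k}{\log s}\,D,
\end{equation}
since $36e<98$ and $s\leq k$. By the Claim, the curve $\tau\mapsto\psi(M(f_\tau))$ is almost surely continuous on $[0,1]$ and smooth outside a finite set. Hence \eqref{eq:threshold} and Tonelli's theorem give
\begin{equation}
\E\|\Psi(f)-\Psi(g)\|_1=\E\big\|\psi(M(f))-\psi(M(g))\big\|_1\leq\int_0^1\E\Big\|\frac{\diff}{\diff\tau}\psi\big(M(f_\tau)\big)\Big\|_1\diff\tau.
\end{equation}
Combined with \eqref{eq:expected}, this is \eqref{eq:stretch}.
\end{proof}

\begin{remark}
The function $\Psi(f)$ is determined by $s$ terminals as a function on $\Omega$, but which function of them it is depends on all of $f$. The factor $2^{2^s}$ in \eqref{eq:parameters} counts these possibilities, and it is the only source of the second exponential in Theorem \ref{thm:main}.
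\end{remark}

\subsection{Greedy covering and proof of Theorem \ref{thm:main}}
Proposition \ref{prop:junta} controls an average with respect to $\mu$, whereas \eqref{eq:main} concerns every single terminal cut. To pass from one to the other, we use the freedom to choose $\mu$, together with the fact that refining a partition can only decrease the right side of \eqref{eq:contraction}.

\begin{proposition}\label{prop:reduction}
Suppose that for every $(\Omega,\mu)$ as above, every nonempty set of at most $k$ Boolean functions on $\Omega$ admits a $(\beta,N)$-rounding. Then every network with $k$ terminals has a contraction of quality $2\beta-1$ with at most $(2k+1)N^k$ vertices.
\end{proposition}

\begin{proof}
Fix a network $G$. For each $S\subseteq T$, choose $A_S\subseteq V$ with $A_S\cap T=S$ and $c(\partial A_S)=\cut_G(S)$. Say that a partition $\PP$ of $V$ \emph{covers} $S$ if some union $A$ of classes of $\PP$ satisfies
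\[
A\cap T=S\qquad\mbox{and}\qquad c(\partial A)\leq(2\beta-1)\,\cut_G(S).
\]
If $\PP$ covers $S$, then so does every refinement of $\PP$.

We start with the following partition $\PP_0$. Each terminal is a class. For each connected component that meets $T$, its non-terminal vertices form a class. All remaining vertices form one more class, and empty classes are discarded. Then $\PP_0$ has at most $2k+1$ classes and separates the terminals. It covers every $S$ with $\cut_G(S)=0$, as one sees by taking the union of the components that meet $S$.

Now let $\Omega$ be any nonempty family of sets $S\subseteq T$ with $\cut_G(S)>0$. We shall find a partition with at most $N$ classes that covers at least half of $\Omega$. Define a measure $\mu$ on $\Omega$, and a function $f_v\in\{0,1\}^\Omega$ for each $v\in V$, by
\begin{equation}
\forall\ S\in\Omega,\qquad\mu(\{S\})\eqdef\frac1{\cut_G(S)}\qquad\mbox{and}\qquad f_v(S)\eqdef\one_{A_S}(v).
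\end{equation}
Exchanging the order of summation, we get
\begin{equation}\label{eq:total}
\sum_{\{u,v\}\in E}c(u,v)\|f_u-f_v\|_1=\sum_{S\in\Omega}\frac{c(\partial A_S)}{\cut_G(S)}=|\Omega|.
\end{equation}
Let $\Psi$ be a $(\beta,N)$-rounding for $\TT=\{f_v:\ v\in T\}$. The fibers of $v\mapsto\Psi(f_v)$ form a partition $\PP$ of $V$ with at most $N$ classes, and each set
\[
A_S'\eqdef\{v\in V:\ \Psi(f_v)(S)=1\}
\]
is a union of its classes. Since $\Psi$ fixes $\TT$, we have $A_S'\cap T=S$. Hence $\rho(S)\eqdef c(\partial A_S')/\cut_G(S)$ is at least $1$. By \eqref{eq:stretch} and \eqref{eq:total},
\begin{equation}\label{eq:excess}
\E\sum_{S\in\Omega}\big(\rho(S)-1\big)=\sum_{\{u,v\}\in E}c(u,v)\,\E\|\Psi(f_u)-\Psi(f_v)\|_1-|\Omega|\leq(\beta-1)|\Omega|.
\end{equation}
Choose a realization of $\Psi$ for which the sum on the left is at most $(\beta-1)|\Omega|$. Its terms are nonnegative, so at least half of them are at most $2(\beta-1)$. The corresponding sets $S$ are covered by $\PP$, as desired.

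Apply this step repeatedly, each time to the family of sets that no earlier partition covers. Fewer than $2^k$ sets are left uncovered by $\PP_0$, so the process ends after at most $k$ rounds. The common refinement of $\PP_0$ and the partitions found in these rounds has at most $(2k+1)N^k$ classes, separates the terminals, and covers every $S\subseteq T$. By \eqref{eq:contraction}, the associated contraction has quality $2\beta-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:junta} and \ref{prop:reduction} give a contraction $H$ that satisfies \eqref{eq:main} and has at most $(2k+1)(k^s2^{2^s})^k$ vertices. As $k\geq3$, we have $\log_2(2k+1)\leq k$, $s\log_2k\leq k2^{s-1}$ and $1+2^s\leq k2^{s-1}$. Therefore
\begin{equation}
\log_2|V(H)|\leq k+k^22^{s-1}+k2^s\leq k^22^s.
\end{equation}
For the last assertion, $s=\lceil k^\delta\rceil$ lies in $\{2,\ldots,k\}$ and satisfies $\log s\geq\delta\log k$ and $2^s\leq2\cdot2^{k^\delta}$.
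\end{proof}

At the cost of a factor $2$ in the quality, the construction can be carried out in time $2^{O(k)}|V|^{O(1)}$, as is the case for the exact construction of \cite{HKNR98}. Here we count arithmetic operations, comparisons, logarithms and uniform random samples at unit cost.

\begin{corollary}\label{cor:alg}
There is a randomized algorithm which, given $G$ and $s$ as in Theorem \ref{thm:main}, outputs a contraction of quality $400\log k/\log s$ with at most $2^{k^22^s}$ vertices. Its output is always correct, and its expected running time is $2^{O(k)}|V|^{O(1)}$.
\end{corollary}

\begin{proof}
The sets $A_S$ are found by $2^k$ maximum flow computations. In each round we have $|\Omega|\leq2^k$, so a sample of $\Psi$ and all the ratios $\rho(S)$ can be computed from \eqref{eq:M} in time $2^{O(k)}|V|^{O(1)}$. By \eqref{eq:excess} and Markov's inequality, with probability at least $\frac12$ we have $\sum_S(\rho(S)-1)\leq2(\beta-1)|\Omega|$. In that case at least half of the sets in $\Omega$ satisfy $\rho(S)\leq4\beta$. We resample until this happens, remove those sets from $\Omega$, and move to the next round.
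\end{proof}

\section{Proof of Theorem \ref{thm:eps}}

By Proposition \ref{prop:reduction}, it suffices to construct a rounding whose stretch is close to $1$. We condition on all the terminals outside one random group, and switch to omitting a different group when the first one contains the nearest terminal.

\begin{proof}[Proof of Theorem \ref{thm:eps}]
Let $L=\lceil32/\e\rceil\leq33/\e$ and $K=2^{(1-\e/33)k}$. If $L>k$, then $2^k\leq2K$ and the exact contraction of \cite{HKNR98}, which has at most $2^{2^k}$ vertices, is small enough. We thus assume that $L\leq k$.

Let $t_1,\ldots,t_k\in\{0,1\}^\Omega$, with repetitions allowed. Partition $\{1,\ldots,k\}$ into sets $(I_j)_{j\in\mathbb{Z}/L\mathbb{Z}}$, each of size at least $\lfloor k/L\rfloor$. Let $J\in\mathbb{Z}/L\mathbb{Z}$ and $\theta,\vartheta\in(0,1)$ be independent and uniformly distributed, and put
\begin{equation}
P\eqdef\cE_{\{t_i:\ i\notin I_J\}}\qquad\mbox{and}\qquad Q\eqdef\cE_{\{t_i:\ i\notin I_{J+1}\}}.
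\end{equation}
For $f\in\{0,1\}^\Omega$, let
\begin{equation}
u(f)\eqdef\min_{i\in I_J}\|f-t_i\|_1\qquad\mbox{and}\qquad v(f)\eqdef\min_{i\notin I_J}\|f-t_i\|_1.
\end{equation}
Set $a(f)=1-u(f)/v(f)$ if $u(f)<v(f)$, and $a(f)=0$ otherwise. Our rounding is
\begin{equation}
\Psi(f)\eqdef\begin{cases}\one_{\{Qf>\theta\}}&\mbox{if }\vartheta<a(f),\\ \one_{\{Pf>\theta\}}&\mbox{otherwise.}\end{cases}
\end{equation}
Suppose that $f$ is one of the $t_i$. If $v(f)=0$, then $a(f)=0$ and $Pf=f$. If $v(f)>0$, then $i\in I_J$, so $a(f)=1$ and $Qf=f$. In both cases $\Psi(f)=f$. Each realization of $\Psi$ takes at most $N=2\cdot2^{2^{k-\lfloor k/L\rfloor}}$ values, and $\log_2N\leq1+2K$.

To bound the stretch, fix $f,g\in\{0,1\}^\Omega$, write $D=\|f-g\|_1$, and condition on $J$. By symmetry we may assume that $a(f)\geq a(g)$. Then \eqref{eq:threshold} gives
\begin{equation}\label{eq:switch}
\begin{split}
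\E\big[\|\Psi(f)-\Psi(g)\|_1\,\big|\,J\big]&=a(g)\|Qf-Qg\|_1+\big(1-a(f)\big)\|Pf-Pg\|_1\\
&\qquad+\big(a(f)-a(g)\big)\|Qf-Pg\|_1\\
&\leq D+\big(a(f)-a(g)\big)\|Qf-Pf\|_1.
\end{split}
\end{equation}
The last term vanishes unless $a(f)>0$, that is, unless $u(f)<v(f)$. Assume that this holds. The contraction $P$ fixes a terminal at distance $v(f)$ from $f$, and the contraction $Q$ fixes a terminal at distance $u(f)$ from $f$. Hence
\begin{equation}
\|Qf-Pf\|_1\leq\|Qf-f\|_1+\|f-Pf\|_1\leq2u(f)+2v(f)\leq4v(f).
\end{equation}
Moreover, $u$ and $v$ are $1$-Lipschitz and $(1-a(g))v(g)\leq u(g)$, so
\begin{equation}
v(f)\big(a(f)-a(g)\big)=\big(1-a(g)\big)v(f)-u(f)\leq\big(1-a(g)\big)\big(v(g)+D\big)-u(g)+D\leq2D.
\end{equation}
The last term of \eqref{eq:switch} is thus at most $8D$.

A given function has $a>0$ for at most one value of $J$, since $I_J$ must then be strictly closer to it than every other group. The extra term $8D$ therefore occurs for at most two values of $J$, one for $f$ and one for $g$. It follows that $\Psi$ is a $(1+16/L,N)$-rounding. Proposition \ref{prop:reduction} now gives a contraction $H$ of quality $1+32/L\leq1+\e$ with
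\begin{equation}
\log_2|V(H)|\leq\log_2(2k+1)+k(1+2K)\leq4kK,
\end{equation}
which is the asserted bound.
\end{proof}

\end{document}
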